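\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Tc}{T_\mathrm{c}}
\newcommand{\Tr}{T_\mathrm{r}}
\newcommand{\Tw}{T_\mathrm{w}}
\newcommand{\vac}{\mathrm{vac}}

\begin{document}
\title{Frequency-domain Mach-Zehnder interferometer free of Raman noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show theoretically that the Raman background of a frequency-domain Mach-Zehnder interferometer~(MZI) for 1580~nm and 795~nm can be cancelled by interference.
The 1600-nm pump is frequency doubled in step with the conversion of the signal, which confines the noise of all phonons in the waveguide to one mode. A low-finesse loop sends that mode to a dump.
In the coupled-mode model the cancellation is exact at the center frequency, at any temperature and in the presence of loss.
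Both outputs then have unit visibility for any average photon number, whereas a one-color pump leaves a positive noise floor even with the loop.
We give a lithium niobate waveguide design that needs about 100~mW of pump.
Under stated tolerances, we estimate a visibility above 0.9 down to $10^{-4}$ photons per pulse.
\end{abstract}

\section{Introduction}
Quantum frequency conversion~(QFC)~\cite{Kumar} moves a photon from one color to another without reading out its state.
It links atomic memories to telecom fibers~\cite{Ikuta,Buki}, and at partial efficiency it serves as a beamsplitter~(BS) between two colors.
Such BSs have produced Hong-Ou-Mandel~\cite{HOM} and single-photon Ramsey~\cite{Clemmen} interference.
Kobayashi \textit{et al.}~\cite{MZI} built a Mach-Zehnder interferometer~(MZI) for 1580~nm and 795~nm from two periodically poled lithium niobate~(PPLN) waveguides and observed a visibility of 0.99 with laser light.
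For weak pulses the fringe is degraded by a pump-induced background, which they attributed to Raman scattering. They estimated a visibility above 0.9 for average photon numbers $\mu$ above 0.1.
Electro-optic BSs have no such background, but they join only lines a microwave frequency apart~\cite{Lu,Su}.

Raman noise still limits the latest converters between rubidium lines and the 1.5-$\mu$m band~\cite{Buki}.
One group of remedies lowers the scattering coefficient, by cooling~\cite{Kuo}, by the choice of wavelengths~\cite{Pelc11,Buki}, or by converting in two steps with a more distant pump~\cite{Esf,Fan}.
For a given coefficient, the largest improvement we know of is that of Murakami \textit{et al.}~\cite{Murakami}. They demonstrated a cavity for the converted light, and predicted that a cavity for the short-wavelength light would improve the narrowband signal-to-noise ratio in proportion to its finesse. Loss caps this gain.

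In this paper, we show that the Raman noise can be made to vanish for any value of the scattering coefficient, with the wavelengths of Ref.~\cite{MZI} and without squeezing or postselection.
The phonon that scatters 1600~nm into 1580~nm also scatters 800~nm into 795~nm.
If the waveguide generates the right amount of 800-nm light from the pump, the two paths cancel in the converted output.
We derive the condition for this, obtain an MZI whose visibility is unity for every $\mu>0$, and prove that the noise is positive if either the second harmonic or a feedback loop is left out.
Modes decoupled from a phonon by two pumps are known in cavity optomechanics~\cite{Wang,Tian,Lake}, as is the cancellation of thermal noise by interfering paths~\cite{Tang}. Following a dark state exactly by adding a direct coupling goes back to Ref.~\cite{Unanyan}.
Here the $\chi^{(2)}$ interaction supplies both the direct coupling and the second pump, and the cancellation holds for the whole phonon continuum of a traveling-wave device.
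The work is analytical, and no experiment or simulation is reported.

\section{Theory of QFC with Raman noise}
We start from the coupled-mode description of a $\chi^{(2)}$ waveguide occupying $0\le z\le\ell$.
The lower and upper signal frequencies are
\begin{equation}
\omega_\rL=\omega_\rP+\Omega,\qquad \omega_\rU=\omega_\rL+\omega_\rP=2\omega_\rP+\Omega ,
\end{equation}
where $\omega_\rP$ is the pump frequency and $\Omega/2\pi=2.37$~THz for the above wavelengths.
Thus the two signals are anti-Stokes sidebands, with the same shift, of the pump~(P) and of its second harmonic~(H).

We let one grating of wave number $G$ phase match both the conversion and second harmonic generation~(SHG). Then $k_\rU-k_\rL-k_\rP=k_\rH-2k_\rP=G$, so that
\begin{equation}
\label{eq:pm}
k_\rU-k_\rH=k_\rL-k_\rP .
\end{equation}
The two strong fields are classical. Their amplitudes $A$ (pump) and $B$ (harmonic) are normalized to photon flux and taken real, and they obey
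\begin{equation}
\label{eq:pump}
A'=-\sigma AB-\frac{\alpha_\rP}{2}A,\qquad B'=\frac{\sigma}{2}A^2-\frac{\alpha_\rH}{2}B .
\end{equation}
Here a prime is $d/dz$, $\sigma(z)$ is the SHG coupling, and each $\alpha$ is the loss coefficient of the indicated mode.

Phonons make the susceptibility fluctuate. Let $\Delta\hat\chi$ be the component of this fluctuation at frequency $\Omega$.
It adds to the lower mode a source $iA\hat\xi$, with
\begin{equation}
\hat\xi(z)\simeq\frac{\omega_\rP^2}{2k_\rP c^2}\,e^{i(k_\rP-k_\rL)z}\int \Delta\hat\chi(x,y,z)\,u_\rP u_\rL\,dx\,dy ,
\end{equation}
where the $u$'s are transverse mode profiles.
The source in the upper mode has the same form, with $A$, P and L replaced by $B$, H and U.
We make two assumptions.
\begin{itemize}
\item[(A1)] The profiles satisfy $u_\rH u_\rU=u_\rP u_\rL$.
\item[(A2)] The fluctuation $\Delta\hat\chi$ seen in the upper band is a fixed multiple of that seen in the lower band.
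\end{itemize}
Section~\ref{sec:wg} gives a waveguide model that meets Eq.~(\ref{eq:pm}) and (A1). Assumption (A2) is the usual nonresonant approximation, since both bands lie far below the electronic gap.
Under Eq.~(\ref{eq:pm}), (A1) and (A2), the upper source is $i\rho B\hat\xi$ with the \emph{same} operator $\hat\xi$. The constant $\rho$ equals 2, the ratio of the frequencies, if dispersion is neglected.

The vector $\hat a=(\hat a_\rL,\hat a_\rU)^\mathrm{T}$ of signal annihilation operators therefore obeys
\begin{equation}
\label{eq:model}
\hat a'=K\hat a+iv\,\hat\xi+\vac,\qquad
K=\begin{pmatrix}-\alpha_\rL/2&-\kappa A\\ \kappa A&-\alpha_\rU/2\end{pmatrix},\qquad
v=\begin{pmatrix}A\\ \rho B\end{pmatrix}.
\end{equation}
Here $\kappa(z)$ is the conversion coupling. Throughout, ``vac'' stands for a linear combination of annihilation operators of vacuum inputs.
We regard $\hat\xi$ as the full Heisenberg operator, including the part driven by the light.
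Stimulated scattering is thereby included, and we assume nothing about the temperature or the spatial correlations of the phonons.
For $B=0$, Eq.~(\ref{eq:model}) is the ordinary model of a Raman-limited converter.
Phase-mismatched processes are left out here and estimated in Section~\ref{sec:disc}.

The vector $v(z)$ is the superposition of colors in which noise is born at $z$.
We ask that it point along the noise born earlier, that is, $v'=(K+\lambda)v$ for a scalar $\lambda(z)$.
For $A\neq0$, the first component of this equation and Eq.~(\ref{eq:pump}) fix
$\lambda=(\rho\kappa-\sigma)B+(\alpha_\rL-\alpha_\rP)/2$.
The second component reads
\[
\frac{\rho\sigma}{2}A^2-\frac{\rho\alpha_\rH}{2}B=\kappa A^2-\frac{\rho\alpha_\rU}{2}B+\lambda\rho B .
\]
After inserting $\lambda$, we find that it holds if and only if
\begin{equation}
\label{eq:rule}
\sigma=\frac{2\kappa\,(A^2+\rho^2B^2)+\rho B\,\Delta\alpha}{\rho\,(A^2+2B^2)},\qquad
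\Delta\alpha=(\alpha_\rH-\alpha_\rU)-(\alpha_\rP-\alpha_\rL).
\end{equation}
This is the design rule.
For any bounded $\kappa(z)$, substituting it into Eq.~(\ref{eq:pump}) gives a closed system for $A$ and $B$, whose solution determines $\sigma(z)$.
The solution exists on the whole waveguide for data given at either end, because $N=A^2+2B^2$ changes only through linear loss and so $\sigma$ stays bounded.
Since $A'\propto A$, the pump amplitude never vanishes.

Let $M(z)$ solve $M'=KM$ with $M(0)=1$, and write $M=M(\ell)$. Variation of constants gives
\[
\hat a(\ell)=M\Big[\hat a(0)+i\int_0^\ell M(z)^{-1}v(z)\,\hat\xi(z)\,dz\Big]+\vac .
\]
Under Eq.~(\ref{eq:rule}) we have $M(z)^{-1}v(z)=\exp(\int_0^z\lambda)\,v(0)$, and hence
\begin{equation}
\label{eq:rank}
\hat a(\ell)=M\big[\hat a(0)+v(0)\hat X\big]+\vac,\qquad
\hat X=i\int_0^\ell e^{\int_0^z\lambda}\,\hat\xi(z)\,dz,\qquad Mv(0)\propto v(\ell).
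\end{equation}
All phonons of the waveguide act through the single operator $\hat X$.
If $B(0)=0$, they act as a noise source placed at the lower input port.
If $B(\ell)=0$, they act as a noise source placed at the lower output port.

\section{Noise-free interferometer}
\subsection{Setup}
The interferometer is assembled from down-converters and up-converters, each containing one waveguide that obeys Eq.~(\ref{eq:rule}).

In the down-converter only the 1600-nm pump is injected, so that $B(0)=0$.
The 795-nm light leaving the waveguide is returned to the entrance through a one-way loop of transmittance $\Tr$.
The pump, its harmonic and the 1580-nm light make a single pass.
The 795-nm input $\hat a_\mathrm{in}$ enters the loop through a coupler of transmittance $\Tc$ just before the waveguide. The lower input is vacuum, and the output is $\hat a_\rL(\ell)$.
The light leaving the loop through the coupler is dumped.

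The up-converter is the reverse device.
The pump is injected together with a phase-locked harmonic, $B(0)<0$, which is converted back so that $B(\ell)=0$.
The signal enters as $\hat a_\rL(0)$ and leaves the loop through a coupler just after the waveguide. The lower output is dumped.

A frequency-domain BS is then a down-converter on the 795-nm input, an ordinary spatial BS at 1580~nm, and an up-converter on one output of that BS.
The MZI is two such units with a phase shift $\phi$ between the two colors.
For an input at 1580~nm the first down-converter is idle and can be omitted, which leaves three waveguides.

\subsection{Output fields and visibility}
In the down-converter the loop imposes $\hat a_\rU(0)=\sqrt{\Tc}\,\hat a_\mathrm{in}+f\hat a_\rU(\ell)+\vac$, where $|f|^2=(1-\Tc)\Tr$ and the phase of $f$ is set by the loop length.
Since $|fM_{\rU\rU}|<1$, we can solve this together with Eq.~(\ref{eq:rank}) to obtain
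\begin{equation}
\label{eq:down}
\hat a_\rL(\ell)=t\,\big[\hat a_\rL(0)+A(0)\hat X\big]+r\,\hat a_\mathrm{in}+\vac,\qquad
t=\frac{M_{\rL\rL}-f\det M}{1-fM_{\rU\rU}},\qquad
r=\frac{\sqrt{\Tc}\,M_{\rL\rU}}{1-fM_{\rU\rU}} .
\end{equation}
The noise is multiplied by the transmission amplitude $t$ of 1580-nm light. This vanishes at critical coupling,
\begin{equation}
\label{eq:crit}
f=M_{\rL\rL}/\det M ,
\end{equation}
which a suitable coupler achieves whenever $|M_{\rL\rL}|<\sqrt{\Tr}\det M$.
The setting can be found by extinguishing a 1580-nm laser sent through the device.

In the up-converter $v(\ell)$ has no upper component, so $\hat X$ never enters the loop. For every $f$ the output is
\begin{equation}
\label{eq:up}
\hat a_\mathrm{out}=\frac{\sqrt{\Tc}\,M_{\rU\rL}}{1-fM_{\rU\rU}}\,\hat a_\rL(0)+\vac .
\end{equation}
We have thus shown the main result.
\emph{In the model of Eqs.~(\ref{eq:pump}) and (\ref{eq:model}), under Eqs.~(\ref{eq:rule}) and (\ref{eq:crit}), both converters are pure loss channels. Their outputs contain no phonon operator, whatever the Raman coefficient and the temperature.}

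The efficiency is simplest when $\alpha_\rL=\alpha_\rU$.
Then $M$ is $\sqrt{\Tw}$ times a rotation by $\theta(\ell)$, where $\Tw=e^{-\alpha_\rL\ell}$ and $\theta(z)=\int_0^z\kappa A$.
Let $R=\sin^2\theta(\ell)$ be the internal single-pass efficiency.
Equation~(\ref{eq:crit}) gives $f=\cos\theta(\ell)/\sqrt{\Tw}$ and $1-fM_{\rU\rU}=R$. With this $f$, either converter has the efficiency
\begin{equation}
\label{eq:eta}
\eta=\frac{\Tw\Tc}{R}=\frac{\Tw}{R}\left(1-\frac{1-R}{\Tw\Tr}\right),
\end{equation}
provided that $R$ exceeds the round-trip loss $1-\Tw\Tr$.
Without loss, $\eta=1$.
If its unconverted input and output are each attenuated by $\eta$, the frequency-domain BS is an ideal two-color BS followed by uniform loss, for arbitrary input states.

In the three-waveguide MZI no attenuator is needed.
We let the first spatial BS send a fraction $1/(1+\eta^2)$ of the light to the up-converter. Both arms then deliver a fraction $\eta^2/(1+\eta^2)$ to the second spatial BS, which is balanced.
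For later use, suppose that each converter adds $n$ independent noise photons per mode. With $T=2\eta^2/(1+\eta^2)$, the output photon numbers are
\[
p_\rL=\tfrac12\big[\mu T(1+\cos\phi)+(1+\eta)n\big],\qquad
p_\rU=\tfrac{\eta}{2}\big[\mu T(1-\cos\phi)+(1+\eta)n\big]+n .
\]
The visibilities $(p_{\max}-p_{\min})/(p_{\max}+p_{\min})$ are
\begin{equation}
\label{eq:vis}
V_\rL=\frac{\mu T}{\mu T+(1+\eta)n},\qquad V_\rU=\frac{\mu T}{\mu T+(1+\eta+2/\eta)n}.
\end{equation}
The converters above have $n=0$, so $V_\rL=V_\rU=1$ for every $\mu>0$.

\subsection{Waveguide design}
\label{sec:wg}
With all four waves in the fundamental mode, Eq.~(\ref{eq:pm}) fails because the two bands have different group velocities. A higher transverse mode can make up the difference.
We model a high-contrast ridge as a hard-walled core of width $W$ and height at most $W/2$.
Its lateral profiles are $\sin m\tilde x$ with $\tilde x=\pi x/W$, and their propagation constants are lowered by $m^2D$, where $D=\pi^2/(2kW^2)$.
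We put both signals in $m=1$, and the pump and its harmonic in $m=2$. Then (A1) holds, and Eq.~(\ref{eq:pm}) becomes
\begin{equation}
\label{eq:width}
3(D_\rP-D_\rH)=\Omega\,\Delta n_\mathrm{g}/c ,
\end{equation}
where $\Delta n_\mathrm{g}$ is the difference of the group indices.
The extraordinary index of lithium niobate~\cite{Zelmon} gives $\Delta n_\mathrm{g}\approx0.084$, $k_\rP\approx8.4~\mu\mathrm{m}^{-1}$ and $k_\rH\approx17.1~\mu\mathrm{m}^{-1}$.
The right side is $4.2~\mathrm{mm}^{-1}$, so $W\approx15~\mu$m and $D_\rP\approx2.7~\mathrm{mm}^{-1}$.

The odd modes require a staggered grating~\cite{Kurz}, whose two halves are shifted by half a period.
To control $\sigma/\kappa$, we pole only the central strip $\sin^2\tilde x\ge s(z)$.
Let $\kappa_0$ be the coupling of three fundamental modes with an ordinary grating, for which the overlap is $\int_0^\pi\sin^3\tilde x\,d\tilde x=4/3$. Integrating over the strip gives
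\begin{equation}
\label{eq:overlap}
\frac{\kappa}{\kappa_0}=\frac34\int|\sin2\tilde x|\sin^2\tilde x\,d\tilde x=\frac34(1-s^2),\qquad
\frac{\sigma}{\kappa_0}=\frac34\int|\sin2\tilde x|^3d\tilde x=(1-s)^2(1+2s).
\end{equation}
The ratio $\sigma/\kappa=\frac43[1-2s^2/(1+s)]$ covers the interval $(0,4/3]$.

For $\rho=2$ and $\Delta\alpha=0$, Eq.~(\ref{eq:rule}) reduces to $\sigma/\kappa=1+h$, where $h=2B^2/N$ is the fraction of the power in the harmonic. It is met by choosing $s$ from
\begin{equation}
\label{eq:mask}
8s^2=(1-3h)(1+s).
\end{equation}
In the down-converter $v\propto(\cos\theta,\sin\theta)^\mathrm{T}$, so $\sin^2\theta=2h/(1+h)$.
As $h$ grows from 0 to $1/3$, the parameter $s$ falls from $(1+\sqrt{33})/16<0.422$ to 0, and the single-pass efficiency reaches $R=1/2$.
The up-converter uses the same profile reversed.
If $\rho>2$, the required ratio $2\rho/(\rho^2\cos^2\theta+2\sin^2\theta)$ is smaller for all $\theta\le\pi/4$ and remains available.

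The pump power has a simple bound for a lossless waveguide with $\rho=2$. Equations~(\ref{eq:overlap}) and (\ref{eq:mask}) with $A^2=(1-h)N$ give
\[
\frac{(\kappa A)^2}{\kappa_0^2N}=\frac38(1-s^2)^2\Big(1+\frac{4s^2}{1+s}\Big)\ge\frac38(1-s^2)^2(1+2.8s^2)\ge\frac38 .
\]
The last step uses $0.8-4.6s^2+2.8s^4>0$ for $s<0.422$. From $\int_0^\ell\kappa A=\pi/4$ we obtain
\begin{equation}
\label{eq:power}
\kappa_0^2N\ell^2\le\pi^2/6 .
\end{equation}
This is two thirds of the value $\pi^2/4$ needed for complete single-pass conversion with an ordinary grating.
Borrowing the coefficient 0.017/mW of the 40-mm waveguide in Ref.~\cite{MZI}, which presumes a similar core area, we find a power of at most 97~mW.

\subsection{Noise limits without the harmonic or the loop}
We now show that the down-converter needs both of its ingredients.
From here on we lump all loss into $\Tr$ and work to first order in the Raman coefficient $\gamma$, with $\langle\hat\xi^\dagger(z)\hat\xi(z')\rangle=\gamma\delta(z-z')$.
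We allow arbitrary complex profiles $A(z)$ and $B(z)$ with $|B|\le B_0$, any real $\kappa(z)$ with $|\kappa|\le\kappa_0$, and any phase mismatch $\Delta k(z)$. The upper right and lower right entries of $K$ become $-\kappa A^*$ and $i\Delta k$.

Let the row vector $w(z)$ be the amplitude for light at $z$ to reach the output, summed over all round trips. It satisfies
\[
w'=-wK,\qquad w_\rL(\ell)=1,\qquad w_\rU(\ell)=fw_\rU(0).
\]
Its norm is constant, and
\begin{equation}
\label{eq:n}
t=w_\rL(0),\qquad \eta=\Tc|w_\rU(0)|^2,\qquad n=\gamma\int_0^\ell|wv|^2dz .
\end{equation}
Put $y=|w_\rU|$ and $\beta=\rho\kappa_0B_0$.
From $w_\rU'=\kappa A^*w_\rL-i\Delta k\,w_\rU$ and $wv=Aw_\rL+\rho Bw_\rU$, we have $-y'\le\kappa_0|Aw_\rL|\le\kappa_0|wv|+\beta y$.
We multiply by $e^{\beta z}$, integrate, and apply the Cauchy-Schwarz inequality:
\begin{equation}
\label{eq:cs}
y(0)-e^{\beta\ell}y(\ell)\le\kappa_0\int_0^\ell|wv|e^{\beta z}dz\le\sqrt{\frac{n}{n_0}\,\frac{e^{2\beta\ell}-1}{2\beta\ell}},\qquad n_0=\frac{\gamma}{\kappa_0^2\ell}.
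\end{equation}

Without the loop, $y(\ell)=0$ and $y(0)^2=\eta$, so that
\begin{equation}
\label{eq:single}
\frac{n}{\eta}\ge n_0\,\frac{2\beta\ell}{e^{2\beta\ell}-1}.
\end{equation}
This is the exact optimum for every $\eta<1$ when the profiles can be prescribed freely.
Indeed, take $\kappa=\kappa_0$, $\Delta k=0$, $B=B_0$, $y=\sqrt\eta\,\sinh\beta(\ell-z)/\sinh\beta\ell$ and $\kappa_0A=-y'/\sqrt{1-y^2}$.
Then $w=(\sqrt{1-y^2},-y)$, and $\kappa_0wv=-y'-\beta y$ is a positive multiple of $e^{\beta z}$, so every step above is an equality.
The harmonic alone can thus lower the single-pass floor exponentially, but cannot remove it.

Without the harmonic, $\beta\to0$ and $y(\ell)=|f|y(0)$. Using $\Tc=1-|f|^2/\Tr$, we obtain
\begin{equation}
\label{eq:loop}
\frac{n}{\eta}\ge n_0\frac{(1-|f|)^2}{\Tc}=n_0\left[1-\Tr+\frac{(\Tr-|f|)^2}{\Tr\Tc}\right]\ge n_0(1-\Tr).
\end{equation}
A one-color pump with a cavity for the upper mode, as proposed in Ref.~\cite{Murakami}, therefore has a floor set by the loss, whatever the pump profile, poling and coupler.
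The converter of Eq.~(\ref{eq:down}) has $n=0$ in the same loop.

\section{Discussion}
\label{sec:disc}
We next estimate the background that would remain in an imperfect device.
We take $\ell=40$~mm, $R=1/2$ and $\Tr=0.9$, for which Eq.~(\ref{eq:eta}) gives $\eta=8/9$.
The numbers in this section are estimates, and the tolerances are assumed.

The 1580-nm background in Ref.~\cite{MZI} is $6.2\times10^3$ counts/(s\,mW) in 69~GHz, with a detector efficiency of 0.6 and an output transmittance of 0.13.
Weighting the two waveguides by the reported signal and pump transmittances gives an effective length of $0.60\times20+0.54\times40\approx34$~mm.
Neglecting upconversion of the noise, we find $\gamma\approx34$ photons/(s\,GHz\,mW\,mm), comparable with the values 25 and 60 quoted in Ref.~\cite{Murakami}. Hence $n_0\approx8\times10^{-5}$.

Two benchmarks follow.
An ordinary complete converter has $n=\pi^2n_0/8\approx1\times10^{-4}$ by Eq.~(\ref{eq:n}).
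For a one-color pump in our loop, conservation of $\|w\|$ gives $\eta\le\Tc/(1-|f|^2)$, so $\eta=8/9$ forces $|f|^2\le1/2$.
The first bound in Eq.~(\ref{eq:loop}) decreases with $|f|$ for $|f|<\Tr$, and thus $n\ge(\sqrt2-1)^2n_0\approx1.4\times10^{-5}$.

Our first source of background is a departure from Eqs.~(\ref{eq:pm}), (\ref{eq:rule}) and (\ref{eq:crit}).
In the actual device, let $b(z)$ be the unit vector that solves $b'=Kb$ with $b(0)=(1,0)^\mathrm{T}$. Then $wb=t$ for all $z$.
Let $v_\perp$ be the part of $v$ orthogonal to $b$, and put $\epsilon^2=\int\|v_\perp\|^2/\int\|v\|^2$.
Since $|wv|\le|t|\|v\|+\|w\|\|v_\perp\|$, the triangle inequality gives
\begin{equation}
\label{eq:tol}
n\le\big(|t|+\|w\|\epsilon\big)^2\,\gamma\int_0^\ell\|v\|^2dz .
\end{equation}
The noise is therefore of second order in the errors. For the up-converter we fix $b$ at $z=\ell$ instead, and $|t|$ is replaced by zero.
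At the design point $\|w\|^2\le1/R=2$ and $\|v\|^2\le4N/3$, so Eq.~(\ref{eq:power}) bounds the last factor by $2\pi^2n_0/9$.

A signal detuning $\nu$ multiplies $f$ by $e^{i\nu\tau}$, where $\tau$ is the round-trip time, and Eq.~(\ref{eq:down}) gives $|t|\le\sqrt2|\nu|\tau$. We neglect the 11-ps walk-off in comparison with $\tau=0.5$~ns.
For the 9.6-MHz photon and 13-MHz filter considered in Ref.~\cite{MZI}, the rms value of $|t|$ is 0.025. The loop is too slow for photons of gigahertz bandwidth.
A mismatch $\Delta k$ of the conversion tilts $b$ by $\int\Delta k\sin\theta\cos\theta\,dz$ to first order, which gives $\epsilon\approx0.16|\Delta k|\ell$.
We assume $|t|=0.03$ and $\epsilon=0.02$.
By Eq.~(\ref{eq:width}) the latter corresponds to a width error of about 5~nm.
A uniform error can be tuned out with $\Omega$ and the temperature, but the required uniformity is demanding.

Second, (A1) and (A2) are approximations.
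If the upper band sees an additional independent fluctuation of relative variance $g$, it contributes $g\gamma\int\rho^2B^2|w_\rU|^2=g\gamma\int A^2|w_\rL|^2$.
This is at most $g\pi^2n_0/9$, because $A^2|w_\rL|^2\le2N/3$. Pump light in a wrong transverse mode has a similar effect.
We assume $g=2\times10^{-3}$. We know of no measurement of $g$, and it should be the first thing tested.

Third, the harmonic can create a 1580-nm photon together with an idler at 1620~nm.
The choice of modes suppresses this process. By parity the idler has odd $m$, and its phase mismatch $(m^2-7)D_\rP$ is never zero.
At the fully poled end the leading terms, $m=1$ and 3, have couplings $3\kappa_0/4$ and $\kappa_0/4$.
An abrupt end of the grating leaves an amplitude $\kappa_0B/(8D_\rP)$ from each, or $n\approx7\times10^{-7}$ for $B^2=N/6$.
Tapering the coupling linearly over 2~mm through the duty cycle reduces these amplitudes by more than a factor of 5.
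The taper scales $\kappa$ and $\sigma$ together, so it preserves Eq.~(\ref{eq:rule}).

Fourth, random errors of the domain walls allow some pair creation in spite of the mismatch~\cite{Pelc10}.
A wall displaced by $\delta z$ contributes an amplitude of about $\pi\kappa_0Bw_\rL\delta z$.
We sum the squares over walls spaced by $\ell_\mathrm{c}\approx10~\mu$m, with $Bw_\rL$ growing roughly as $z^2$, and find $n\approx1.4\times10^{-4}(\delta z/\ell_\mathrm{c})^2$.

\begin{table}[t]
\centering
\caption{Estimated noise photons per mode for one 40-mm converter.}
\label{tab:noise}
\begin{tabular}{lc}
\hline
Setting errors and bandwidth ($|t|=0.03$, $\epsilon=0.02$) & $6\times10^{-7}$\\
Unshared fluctuations ($g=2\times10^{-3}$) & $2\times10^{-7}$\\
Mismatched pair creation, with taper & $3\times10^{-8}$\\
Domain disorder ($\delta z/\ell_\mathrm{c}=0.05$) & $3.5\times10^{-7}$\\
Total for the present design, $\eta=8/9$ & $1.2\times10^{-6}$\\
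\hline
Any one-color pump, same loop loss, $\eta=8/9$ & $\ge1.4\times10^{-5}$\\
Ordinary complete single-pass converter & $1\times10^{-4}$\\
\hline
\end{tabular}
\end{table}

Table~\ref{tab:noise} collects these contributions. Their sum lies an order of magnitude below the bound for one-color pumping.
Equation~(\ref{eq:vis}) then gives $1/V_\rU-1\approx6\times10^{-6}/\mu$ for the worse of the two outputs.
The time gate and filter assumed in Ref.~\cite{MZI} raise this by a factor of about 1.5. The visibility then exceeds 0.9 for $\mu\ge10^{-4}$ and 0.99 for $\mu\ge10^{-3}$.

Not all of the step from $\mu=0.1$ to $10^{-4}$ is due to the cancellation.
The 795-nm background fitted in Ref.~\cite{MZI}, about $10^{-3}$ per mode, is larger than the above $\gamma$ accounts for. We have not modeled this excess, nor pump leakage, fluorescence or dark counts.
For a like-for-like comparison, consider an ordinary lossless MZI of two 40-mm waveguides with Raman noise alone.
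At the dark fringe of its lower output it is one complete converter of length $2\ell$, so $1-V_\rL\approx\pi^2n_0/(8\mu)\approx1\times10^{-4}/\mu$.
This is about 17 times our estimate for the imperfect device.

\section{Conclusion}
In conclusion, we have shown that Raman scattering sets no floor on the noise of a $\chi^{(2)}$ frequency-domain BS when the two bands see the same phonon fluctuations.
If the pump is doubled according to Eq.~(\ref{eq:rule}), the noise of the whole waveguide occupies one mode, which a critically coupled loop discards.
Within the coupled-mode model, the resulting MZI for 1580~nm and 795~nm has unit visibility at both outputs for narrowband light of any average photon number.
The remaining background is set by fabrication and mode matching, and under the assumed tolerances it is about $10^{-6}$ photons per mode.
Since the cancellation does not depend on the Raman coefficient, it can be combined with cooling or with operation at a minimum of the Raman spectrum.

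\end{document}
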